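\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\C}{{\cal C}}
\newcommand{\msg}{m_{\rm sg}}
\numberwithin{equation}{section}

\title{Constraining K\"ahler operators in ${\cal N}=1$ supergravity inflation\\ at any turn rate and any speed of sound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the K\"ahler corrections of ${\cal N}=1$ supergravity (SUGRA) inflation for an arbitrary superpotential and any number of chiral superfields. The known sgoldstino bound contains the slope of the potential, and becomes empty on the steep, rapidly turning trajectories which can reduce the {\it speed of sound}, $c_s$. We show that the slope can be removed. If the entropic mass matrix is non-negative, there is a complex scalar close to the sgoldstino whose mean squared mass is at most $2m_{3/2}^2-(V+3m_{3/2}^2)R$, where $R$ is the K\"ahler curvature along the sgoldstino. The error is explicit, of order $\sqrt\epsilon$ with $\epsilon=-\dot H/H^2$, and {\it independent of the turn rate}. Exact solutions saturate the resulting mass bounds at slow and at rapid turns. For the four operators of Choudhury, Mazumdar and Pukartas, with coefficients below unity and a light gravitino, the lightest entropic mass lies below about $2\times10^{14}$~GeV, whatever the value of $c_s$. We also determine when $c_s$ alone restricts these operators. A sum rule ties $c_s$ to the curvature in single-superfield and stabilizer models. In general there is no restriction: we construct stable rapid-turn solutions with a flat K\"ahler metric, a positive Hessian and any $0<c_s<1$. They disprove the conjecture that rapid turns in SUGRA require a tachyon.
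\end{abstract}

\section{Introduction}

Planck-suppressed operators in the K\"ahler potential change scalar masses by an amount of the order of the Hubble rate, $H$, so the cosmic microwave background (CMB) can in principle probe them. Choudhury, Mazumdar and Pukartas~\cite{CMP} proposed to do this with the speed of sound, $c_s$, and the tensor-to-scalar ratio, $r_\star$. They scanned four operators, with coefficients $a,b,c,d$, in an inflection point model with one heavy superfield of mass $M_s$. They reported coefficients of order one and $10^{11}\lesssim M_s\lesssim10^{16}$~GeV for $0.02\le c_s\le1$.

Their result refers to one superpotential, and their $c_s$ is the background ratio $\sqrt{\dot p/\dot\rho}$. The CMB constrains instead the propagation speed of the curvature perturbation. In a two-derivative theory this speed is reduced when the trajectory turns in field space~\cite{TW,AGHPP}. Our aim is to obtain constraints which refer to the propagation speed and hold for every superpotential. What is known depends on the turn rate $\Omega$:

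\begin{itemize}
\item {\bf The trajectory turns slowly}: the mean mass of the sgoldstino is fixed by the K\"ahler curvature~\cite{GRS}. Covi et al.~\cite{Covi} turned this into a bound on the lowest eigenvalue of the Hessian during inflation, see also~\cite{BRZ,BG}. Their bound contains a term linear in $\epsilon_V=|\nabla V|^2/2V^2$, which is harmless here.

\item {\bf The trajectory turns rapidly}: now $\epsilon_V\simeq\epsilon\,(1+\Omega^2/9H^2)$ can be large, and the bound of~\cite{Covi} is then lost. Outside SUGRA all the fields can be heavy in this regime, which is called {\it fat inflation}~\cite{Fat}. Hetz and Palma~\cite{HP} dropped the $\epsilon_V$ terms and derived an inequality between $c_s$ and the curvature for one superfield. They argued that it persists when further, stabilized superfields are present. Aragam et al.~\cite{Aragam} found rapid turns only at large curvature, and conjectured that in SUGRA they always come with a tachyonic direction.
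\end{itemize}

Our main result is a bound which covers both regimes, Eqs.~(\ref{b1})--(\ref{b3}). In effect it replaces $\epsilon_V$ by $\epsilon$ in the bound of~\cite{Covi}. The price is one assumption, that the entropic mass matrix has no negative eigenvalue, and we show that this assumption cannot be dropped. Fat inflation of this kind therefore needs a large K\"ahler curvature or a heavy gravitino.

We will use the following observational input.
\begin{enumerate}
\item Amplitude and tensors: $P_S\simeq2.1\times10^{-9}$~\cite{Planck} and $r_\star<0.036$~\cite{BK}. With $P_T=2H^2/\pi^2M_p^2$ this gives
\be\label{Hr}
H=4.7\times10^{13}\,\sqrt{r_\star/0.036}~{\rm GeV}.
\ee
\item Speed of sound: $c_s\gtrsim0.02$~\cite{PlanckNG}.
\end{enumerate}

In section~\ref{pert} we recall the perturbations around a turning trajectory, and in section~\ref{setup} the SUGRA mass matrix. In section~\ref{bound} we derive the bound. In section~\ref{cs} we discuss the speed of sound, give the solutions which saturate the bound, and constrain $a,b,c,d$ and $M_s$. We work at tree level with the $F$-term potential, and set $M_p=1$.

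\section{Cosmological perturbations on a turning trajectory}\label{pert}

Consider real scalars with ${\cal L}=-\frac12G_{ab}\partial\phi^a\partial\phi^b-V$ in a flat Friedmann universe with scale factor $e^{N_e}$. We write $\dot\phi=\dot\sigma T$, with $T$ a unit vector, so that $\dot\sigma^2=2\epsilon H^2$ and $V=(3-\epsilon)H^2$. The turn rate $\Omega\ge0$, the torsion $\tau$ and the orthonormal vectors $N$, $B$ are defined by
\be\label{frenet}
D_tT=-\Omega N,\qquad D_tN=\Omega T-\tau B .
\ee
The equation of motion reads
\be\label{grad}
\nabla V=\dot\sigma\,(\Omega N-hT),\qquad h=3H+\ddot\sigma/\dot\sigma .
\ee
Let $Q=\nabla\nabla V$ be the covariant Hessian. Differentiating Eq.~(\ref{grad}) along the trajectory, we obtain exactly
\be\label{QT}
QT=(\Omega^2+w)\,T+q\,\Omega N-\Omega\tau B,\qquad
w=-\dot h-h\frac{\ddot\sigma}{\dot\sigma},\qquad q=3H+2\frac{\ddot\sigma}{\dot\sigma}+\frac{\dot\Omega}{\Omega}.
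\ee
On a geodesic we take $\Omega=\tau=0$, $q=3H$, and any parallel normal $N$. By {\it slow roll} we mean that $\epsilon\ll1$, $|w|\ll H^2$ and $h\simeq q\simeq3H$. No restriction is placed on $\Omega/H$ or $\tau/H$.

Choose any orthonormal frame of the space normal to $T$ whose first vector is $N$. The normal part of $D_t$ is then $\partial_t+\Theta$, where $\Theta$ is antisymmetric and $\Theta N=-\tau B$. The quadratic Lagrangian for the curvature perturbation $\zeta$ and the entropic perturbations ${\cal F}$ is~\cite{Pinol}
\be\label{L2}
e^{-3N_e}{\cal L}_2=\epsilon\dot\zeta^2-2\sqrt{2\epsilon}\,\Omega{\cal F}_N\dot\zeta+\tfrac12|\dot{\cal F}|^2+\dot{\cal F}\cdot\Theta{\cal F}-\tfrac12{\cal M}({\cal F},{\cal F})
-e^{-2N_e}\big[\epsilon(\partial\zeta)^2+\tfrac12|\partial{\cal F}|^2\big].
\ee
The entropic mass matrix is given, for $y\perp T$, by
\be\label{Mdef}
{\cal M}(y,y)=Q(y,y)-\Omega^2y_N^2-|\Theta y|^2+\dot\sigma^2k(T,y)\,|y|^2 .
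\ee
Here $y_N=N\cdot y$, and $k(T,y)$ is the sectional curvature of the plane spanned by $T$ and $y$. Ref.~\cite{Pinol} uses the Frenet frame; our bounds hold in every frame of the above kind.

We denote the lowest eigenvalue of ${\cal M}$ by $M_0^2$, and set $M^2={\cal M}(N,N)$. Integrating out the entropic modes which couple to $\zeta$ gives~\cite{AGHPP,Pinol}
\be\label{csdef}
c_s^{-2}=1+4\Omega^2({\cal M}^{-1})_{NN},
\ee
which is $1+4\Omega^2/M^2$ when $N$ does not mix with the other entropic directions. The condition $M_0^2\ge0$ excludes tachyonic entropic modes, and in particular an imaginary speed of sound.

\section{Inflationary setup with arbitrary K\"ahler operators}\label{setup}

Consider any number of chiral superfields, with K\"ahler potential $K$, metric $g_{i\bar j}$ and superpotential $W$. Put $Z=e^{K/2}W$, and denote its K\"ahler covariant derivatives by $Z_i$ and $Z_{ij}$. We write $m=m_{3/2}=|Z|$ and $F^2=Z_i\bar Z^i=V+3m^2$. The derivatives of the potential are standard, see for instance~\cite{Covi}:
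\begin{align}
V_i&=Z_{ij}\bar Z^j-2Z_i\bar Z,\label{Vi}\\
V_{i\bar j}&=Z_{ik}\,g^{k\bar l}\bar Z_{\bar j\bar l}+(F^2-2m^2)g_{i\bar j}-Z_i\bar Z_{\bar j}-R_{i\bar jk\bar l}\bar Z^kZ^{\bar l},\label{Vij}
\end{align}
with $R_{i\bar jk\bar l}=K_{i\bar jk\bar l}-g^{p\bar q}K_{ik\bar q}K_{\bar j\bar lp}$.

All our estimates are made at one instant, so we may choose the constant phase of $W$ such that $Z=m$. We label real tangent vectors by $x^i=\sqrt2\,\delta\phi^i$. The real inner product is then $x\cdot y={\rm Re}\,\langle x,y\rangle$, where $\langle x,y\rangle=g_{i\bar j}x^i\bar y^{j}$, and the complex structure $J$ is multiplication by $i$. The sgoldstino direction is the unit vector $f^i=\bar Z^i/F$. We define
\be
(\A x)^k=g^{k\bar l}\,\overline{Z_{lj}x^j},\qquad R(x,f)=R_{i\bar jk\bar l}\,x^i\bar x^jf^k\bar f^l,\qquad R(f)=R(f,f).
\ee
Since $x\cdot\A y={\rm Re}\,Z_{ij}x^iy^j$, the operator $\A$ is real-linear and symmetric. It contains the supersymmetric masses, which may be arbitrarily large.

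Eq.~(\ref{Vi}) says that $\nabla V=\sqrt2F(\A-2m)f$. Comparing with Eq.~(\ref{grad}), we find
\be\label{u}
u\equiv(\A-2m)f=\delta\,(\Omega N-hT),\qquad \delta^2=\frac{\epsilon H^2}{F^2}\le\frac{\epsilon}{3-\epsilon}.
\ee
Eq.~(\ref{Vij}) gives the Hermitian part of the Hessian, which is the mean squared mass on a complex line:
\begin{align}
Q_h(x,x)&\equiv\tfrac12\big[Q(x,x)+Q(Jx,Jx)\big]=|\A x|^2+\C(x,x),\label{Qh}\\
\C(x,x)&=(F^2-2m^2)|x|^2-F^2|\langle x,f\rangle|^2-F^2R(x,f).\label{C}
\end{align}
Along the sgoldstino this becomes
\be\label{covi}
Q_h(f,f)=\msg^2+4m\,f\cdot u+|u|^2,\qquad \msg^2\equiv2m^2-F^2R(f).
\ee
The bound of~\cite{Covi} is the statement that the lowest eigenvalue of $Q$ does not exceed Eq.~(\ref{covi}). The term $|u|^2=\delta^2(\Omega^2+h^2)=\epsilon_VV^2/F^2$ grows without limit with the turn rate.

\section{Upper bound on the lightest scalar mass}\label{bound}

\subsection{The bound}

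Let $c_{\max}$ and $c_{\min}$ be the extreme eigenvalues of $\C$, and let $\kappa$ be the largest sectional curvature of a plane containing $T$. We define
\be\label{EL}
E=\max\{|w|,\dot\sigma^2\kappa\},\qquad L^2=E+q^2+(q+h)^2+\max\{c_{\max},0\},
\ee
\be\label{mstar}
m_*^2=\msg^2+2\delta\,(c_{\max}-c_{\min})+\frac{4(m+\delta L)^2}{(1-2\delta)^2}-4m^2 .
\ee
We take $L>0$; if Eq.~(\ref{EL}) gives zero, any positive $L$ will do.

\medskip
\noindent{\bf Theorem.} {\it Suppose that $M_0^2\ge0$ and $\delta<1/2$ at some instant of a homogeneous solution. Then there is a unit vector $e$, at an angle at most $\arcsin2\delta$ from the sgoldstino $f$, such that
\be\label{b1}
Q_h(e,e)\le m_*^2 .
\ee
In particular the lowest eigenvalue of the Hessian is at most $m_*^2$. The lightest entropic mass obeys
\be\label{b2}
M_0^2\le2(m_*^2+E)+q^2 ,
\ee
and, if the torsion vanishes,}
\be\label{b3}
M_0^2+\min\{M_0^2,\ \Omega(\Omega-|q|)\}\le2(m_*^2+E).
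\ee

No slow-roll approximation is made in this statement. To see its content, assume slow roll and let ${\cal R}$ bound the bisectional and sectional curvatures. Then $E\le|w|+2\epsilon H^2{\cal R}$, while $L^2$, $|c_{\max}|$ and $|c_{\min}|$ are at most of order $(1+{\cal R})(H^2+m^2)$. Hence
\be\label{uniform}
m_*^2=\msg^2+{\cal O}(\sqrt\epsilon)\,(1+{\cal R})(H^2+m^2).
\ee
The implied constant does not depend on $\Omega$, on $\tau$, on the supersymmetric masses, or on the number of superfields.

\subsection{Derivation}

A large $u$ could make the sgoldstino heavy. But $u$ points nearly along $N$, where the Hessian must overcome the centrifugal term $\Omega^2$. This forces $u$ to come from a small admixture of very heavy modes in $f$, which can be removed from the trial vector. The argument is related in spirit to the pseudomodulus theorem for static vacua~\cite{Ray,KS}, where the absence of tachyons also forces a light scalar.

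\paragraph{1. A lower bound on the Hessian.}
Write $x=x_TT+y$ with $y\perp T$, and put $y_B=B\cdot y$. Since $\Theta$ is antisymmetric, $|\Theta y|^2\ge(N\cdot\Theta y)^2=\tau^2y_B^2$. Eq.~(\ref{Mdef}) therefore gives
\[
Q(y,y)\ge(M_0^2-\dot\sigma^2\kappa)|y|^2+\Omega^2y_N^2+\tau^2y_B^2 .
\]
Adding the entries of Eq.~(\ref{QT}), we obtain
\be\label{lower}
Q(x,x)+E|x|^2\ge M_0^2|y|^2+(\Omega y_N+qx_T)^2+(\Omega x_T-\tau y_B)^2-q^2x_T^2 .
\ee
By Eq.~(\ref{u}), $u\cdot x/\delta=(\Omega y_N+qx_T)-(q+h)x_T$. We use $\frac12(s_1-s_2)^2\le s_1^2+s_2^2$ and $M_0^2\ge0$ to get
\be
Q(x,x)+\big[E+q^2+(q+h)^2\big]|x|^2\ge\frac{(u\cdot x)^2}{2\delta^2}.
\ee
Now average this inequality over $x$ and $Jx$, and discard the non-negative term $(u\cdot Jx)^2$. With Eqs.~(\ref{Qh}) and (\ref{EL}) the result is
\be\label{key}
(u\cdot x)^2\le4\delta^2\big(|\A x|^2+L^2|x|^2\big)\qquad\mbox{for every }x .
\ee
The turn rate has dropped out of the right hand side.

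\paragraph{2. The trial vector.}
The operator $\A^2+L^2$ is positive, so we can define $z=(\A^2+L^2)^{-1}u$. Then $u\cdot z=|\A z|^2+L^2|z|^2$, and Eq.~(\ref{key}) with $x=z$ gives
\be\label{z}
|\A z|^2+L^2|z|^2\le4\delta^2 .
\ee
Our trial vector is $v=f-\A z$. Because $\A f=2mf+u$ and $\A^2z=u-L^2z$, the large vector $u$ cancels in
\be
\A v=2mf+L^2z .
\ee
Eq.~(\ref{z}) now implies
\be\label{v}
|\A v|\le2m+2\delta L,\qquad |v-f|\le2\delta,\qquad |v|\ge1-2\delta .
\ee
Let $e=v/|v|$, and let $\vartheta$ be the angle between $e$ and $f$. Then $\sin\vartheta\le|v-f|\le2\delta$. The operator $ee^{\rm T}-ff^{\rm T}$ has rank at most two, with eigenvalues $\pm\sin\vartheta$ on the span of $e$ and $f$. Hence
\[
\C(e,e)\le\C(f,f)+2\delta\,(c_{\max}-c_{\min}).
\]
From Eq.~(\ref{C}), $\C(f,f)=\msg^2-4m^2$. From Eq.~(\ref{v}), $|\A e|^2\le4(m+\delta L)^2/(1-2\delta)^2$. Inserting these in Eq.~(\ref{Qh}) proves Eq.~(\ref{b1}).

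\paragraph{3. The entropic mass.}
The form $Q_h$ is unchanged when $e$ is multiplied by a phase. We choose the phase so that $e\cdot T=0$, which is possible because $e\cdot T$ changes sign under $e\to-e$. Eq.~(\ref{lower}) then gives
\[
Q(e,e)\ge M_0^2-E,\qquad Q(Je,Je)\ge-E-q^2 .
\]
The sum of the left hand sides is at most $2m_*^2$, which proves Eq.~(\ref{b2}).

For $\tau=0$ the right hand side of Eq.~(\ref{lower}) equals
\[
M_0^2|y|^2+\Omega^2(x_T^2+y_N^2)+2q\Omega x_Ty_N\ \ge\ M_0^2|y|^2+\Omega(\Omega-|q|)(x_T^2+y_N^2).
\]
This is at least $\min\{M_0^2,\Omega(\Omega-|q|)\}\,|x|^2$. Using this estimate for $x=Je$ proves Eq.~(\ref{b3}). \hfill$\square$

\section{Non-minimal K\"ahler potential and the speed of sound}\label{cs}

The theorem limits the lightest mass. Whether $c_s$ is limited too depends on whether the inflaton multiplet can have a supersymmetric mass of its own. We discuss the two situations in turn.

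\subsection{One superfield, with or without a stabilizer}\label{sum}

In these models the trajectory stays in the complex plane of one field $\Phi$, whose Gaussian curvature we call $k$. Thus $N=\pm JT$ and $\tau=0$, and Eqs.~(\ref{QT}) and (\ref{Mdef}) give
\be
2Q_h(T,T)=Q(T,T)+Q(N,N)=M^2+2\Omega^2+w-\dot\sigma^2k .
\ee

If $\Phi$ is the only superfield, then $Q_h(T,T)=Q_h(f,f)$, and Eq.~(\ref{covi}) gives the sum rule
\be\label{sum1}
M^2+2\Omega^2=2\msg^2+8m\,f\cdot u+2|u|^2-w+\dot\sigma^2k .
\ee

Next let $W=S\,g(\Phi)$, with $K$ even in $S$, and consider the trajectory $S=0$. Here $m=0$ and $f$ points along $S$. By parity the only non-zero entry of $Z_{ij}$ is $Z_{S\Phi}$, so $|\A T|=|\A f|=|u|$. With $R_b=R(T,f)$, Eq.~(\ref{Qh}) gives
\be\label{sum2}
M^2+2\Omega^2=2V(1-R_b)+2|u|^2-w+\dot\sigma^2k .
\ee
For $\Omega=0$ this is the mass formula of~\cite{KLR}.

In slow roll we can use Eq.~(\ref{csdef}) to write, at leading order,
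\be\label{sum3}
M^2\,(1+c_s^{-2})=\begin{cases}4\msg^2&\mbox{for one superfield},\\ 12H^2(1-R_b)&\mbox{with a stabilizer}.\end{cases}
\ee
The first line replaces the inequality of~\cite{HP} by an equality. That paper delimits the single-field description by $(1-c_s^2)^2H^2\le M^2c_s^2/2$, and obtains $c_s\gtrsim0.4$ at the benchmark $\msg^2=3H^2$. With the same criterion, Eq.~(\ref{sum3}) gives $c_s\ge0.56$.

Eq.~(\ref{sum2}) also accounts for the tachyon in stabilizer models such as those of~\cite{Aragam}. It is equivalent to
\be
Q(N,N)=2V(1-R_b)+2\delta^2h^2-w-(1-2\delta^2)\,\Omega^2,
\ee
which is large and negative for $\Omega\gg H$ unless $-R_b$ is of order $\Omega^2/H^2$.

In Appendix~A we give exact single-superfield solutions with $\epsilon\to0$, $\Omega/H\to0$ and $M_0^2\to2\msg^2$. They exist for every $m/H>0$ and every $R(f)$ with $\msg^2>0$. Thus Eq.~(\ref{b3}) is sharp for slow turns.

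\subsection{Inflaton with a supersymmetric mass}\label{examples}

Let us now take
\be\label{model3}
K=|\Phi|^2+|S|^2+|X|^2-\gamma|S|^4,\qquad W=\mu^2\,\Phi^{i\alpha}\big(S+\lambda X\Phi^p\big),
\ee
with $\gamma\ge0$ and $p>1$. The phase $\theta$ of $\Phi=\rho e^{i\theta}$ is driven by a monodromy, an idea taken from helical phase inflation~\cite{Helical}. Both $K$ and $W$ are single valued in the coordinate $\ln\Phi$. The $F$-term of $S$ supplies the vacuum energy, and the smaller $F$-term of $X$ supplies the centripetal force.

Fix $0<\epsilon<1$ and $\omega>3$, put $\beta=3-\epsilon$, and choose
\be\label{sol}
\alpha=\frac\epsilon\omega,\qquad\rho=\frac{\sqrt\epsilon}{\omega},\qquad
\lambda^2\rho^{2p}=\frac{\xi}{1-\xi},\qquad\xi=\frac\epsilon p\Big(\frac1\beta-\frac1{\omega^2}\Big).
\ee
Then $S=X=0$, $\theta=\omega N_e$, at this constant $\rho$, is an exact power-law solution with $\Omega=\omega H$ and $\tau=m=0$. In Appendix~B we establish the following properties.
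\begin{enumerate}
\item The Hessian is positive definite, even for the {\it minimal} K\"ahler potential $\gamma=0$. Its eigenvalues in the $\Phi$ plane are at least $\Omega(\Omega-3H)$.
\item The fields $S$ and $X$ decouple from $\zeta$ and ${\cal F}_N$ at linear order, and
\be\label{M3}
M^2=2(p-1)(\Omega^2-V)+2\epsilon H^2\big(2-\beta/\omega^2\big)>0 .
\ee
\item For large $\omega$ the solution is a linear attractor.
\item As $\omega\to\infty$ at fixed $\epsilon$, the lowest eigenvalue of the Hessian, which is also $M_0^2$, tends to
\be\label{light}
\Big[\frac\epsilon p+4\gamma\Big(3-\epsilon-\frac\epsilon p\Big)\Big]H^2 .
\ee
\end{enumerate}

{\bf The bound is sharp for rapid turns.} Here $\msg^2=4\gamma(1-\xi)^2V$. For $\gamma>0$, both $\msg^2$ and Eq.~(\ref{light}) tend to $12\gamma H^2$ as $\epsilon\to0$, so Eqs.~(\ref{b1}) and (\ref{b3}) are saturated. At any fixed $\epsilon$, the earlier bound, Eq.~(\ref{covi}), diverges as $\epsilon\Omega^2/\beta$.

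{\bf Every speed of sound occurs with a flat K\"ahler metric.} Eq.~(\ref{M3}) is linear in $p$. Given $0<c_s<1$, Eq.~(\ref{csdef}) can therefore be solved for $p>1$ once $\omega$ is large, and $p\to(1+c_s^2)/(1-c_s^2)$. This is the familiar relation for a complex field spinning in a power-law potential~\cite{Spin}. Since $M/H$ grows like $\omega$, the criterion for the single-field description quoted above is met.

{\bf Rapid turns need neither a tachyon nor a large curvature.} The case $\gamma=0$ disproves the conjecture of~\cite{Aragam}. It also shows that the inequality of~\cite{HP} does not extend to models with additional stabilized superfields. The left hand side of their Eq.~(20) is the lower eigenvalue of $Q/V$ in the $(T,N)$ plane, which grows like $\omega^2/3$. The right hand side is $\msg^2/V=0$. The reason is that the light scalar required by SUGRA lies outside that plane.

Two superfields already suffice to remove any relation between $c_s$ and the curvature. Take the first K\"ahler potential of~\cite{CMP}, with a quartic term added, and
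\be\label{model2}
K=|\Phi|^2+|S|^2+a|\Phi|^2|S|^2-\gamma|S|^4,\qquad W=\mu^2\,\Phi^{i\alpha}\big(S+\lambda\Phi^n/n\big).
\ee
Let $a$ be any real number, $\gamma>0$, $n>2$, and $\omega^2>\max\{9,3(1-a)\}$. In Appendix~C we construct attractors with a positive Hessian and arbitrarily small $\epsilon$, for which
\be\label{cs2}
\frac\Omega H\to\omega,\qquad c_s^{-2}\to1+\frac{2\omega^2}{(n-2)(\omega^2-3+3a)}\qquad(\epsilon\to0).
\ee
As the real exponent $n$ varies, $c_s$ covers $(0,1)$ for every $a$. The value $n=6$ used in~\cite{CMP} gives $c_s^2\simeq2/3$ at large $\omega$.

Finally, the assumption $M_0^2\ge0$ is needed for Eq.~(\ref{b1}). Take the minimal $K$ and $W=\mu^2S\,\Phi^{p_0+i\alpha}$, with $\alpha,\rho$ as in Eq.~(\ref{sol}) and $p_0=\epsilon/\beta-\rho^2$. The same circular orbit solves Eqs.~(\ref{eomB}) below. Now $\A^2=|u|^2$ and $\C\ge0$, so every eigenvalue of $Q_h$ exceeds $\epsilon\Omega^2/\beta$. For large $\omega$ and small $\epsilon$ this violates Eq.~(\ref{b1}), and Eq.~(\ref{sum2}) shows that indeed $M^2<0$.

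\subsection{Constraining $a,b,c,d$ and $M_s$}\label{constraints}

Consider $K=|\phi|^2+|s|^2+\delta K$, with the four corrections of~\cite{CMP} and an arbitrary superpotential. We take the field values small enough that the curvature may be evaluated at the origin. Table~\ref{tab} lists $R(f)$ and $\varkappa=\max_f[-R(f)]$. The entries follow from the definition of $R_{i\bar jk\bar l}$ and from $|f_\phi f_s|^2\le1/4$. In this subsection we display the leading order in slow roll; the corrections are those of Eqs.~(\ref{EL}) and (\ref{mstar}).

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Case & $\delta K$ & $R(f)$ & $\varkappa$\\
\hline\hline
I & $a\,\phi^\dagger\phi\,s^\dagger s$ & $4a|f_\phi f_s|^2$ & $\max\{-a,0\}$\\
II & $\frac b2\,s^\dagger\phi\phi+h.c.$ & $-|b|^2|f_\phi|^4$ & $|b|^2$\\
III & $\frac c4\,s^\dagger s^\dagger\phi\phi+h.c.$ & $2\,{\rm Re}\,(c\,f_\phi^2\bar f_s^2)$ & $|c|/2$\\
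IV & $d\,s\,\phi^\dagger\phi+h.c.$ & $-4|d|^2|f_\phi f_s|^2$ & $|d|^2$\\
\hline
\end{tabular}
\caption{\label{tab}Curvature along the sgoldstino $f=(f_\phi,f_s)$ for the four K\"ahler operators.}
\end{table}

{\bf Mass gap.} Eq.~(\ref{b2}) gives, for any turn rate and torsion,
\be\label{final1}
M_0^2\le6\varkappa\,(H^2+m^2)+4m^2+9H^2 .
\ee
If the coefficient has modulus at most one, as found in~\cite{CMP}, and $m\ll H$, then $M_0\le\sqrt{15}\,H$. By Eq.~(\ref{Hr}),
\be\label{final2}
M_0\lesssim1.8\times10^{14}\,\sqrt{r_\star/0.036}~{\rm GeV}\qquad\mbox{for every }c_s .
\ee

Conversely, suppose that $M_0\ge3H/2$ and that the torsion vanishes. Eq.~(\ref{csdef}) implies $\Omega^2\ge M_0^2(c_s^{-2}-1)/4$. In addition $\min\{M_0^2,\Omega(\Omega-3H)\}\ge\min\{M_0^2,\Omega^2\}-3HM_0$. Eq.~(\ref{b3}) then becomes a lower bound on the operators,
\be\label{final3}
\varkappa\ \ge\ \frac{M_0^2\big[1+\min\{1,\tfrac14(c_s^{-2}-1)\}\big]-3HM_0-4m^2}{6\,(H^2+m^2)} .
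\ee
For $c_s\le1/\sqrt5$ and $M_0\gg H\gg m$, the coefficient $-a$, $|b|^2$, $|c|/2$ or $|d|^2$ must therefore be at least $M_0^2/3H^2$.

{\bf The heavy scale.} In~\cite{CMP} the field $s$ has mass $M_s$ and also supplies the vacuum energy, $V\simeq M_s^4$, with $m\ll H$. Then $f$ points along $s$, where $R(f)=0$ in all four cases. By Eq.~(\ref{b1}), a complex scalar aligned with $s$ up to ${\cal O}(\sqrt\epsilon)$ remains light on any slow-roll trajectory with $M_0^2\ge0$. This is known for slow turns~\cite{Covi}, and we now see that no turn can evade it. Raising that mass to $M_s$ requires
\be
-R(f)\ge\frac{M_s^2}{3H^2}=\frac{M_p^2}{M_s^2}\gtrsim10^4
\ee
throughout the range of $M_s$ quoted in~\cite{CMP}. This statement concerns the slow-roll stage, and not the transient oscillations of $s$ considered there.

{\bf Speed of sound.} Case~I is even in $s$, with $R_b=a$ at small field values. If $s$ acts as a stabilizer, Eq.~(\ref{sum3}) and the single-field criterion of~\cite{HP} give
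\be
1-a=\frac{M^2}{12H^2}\,(1+c_s^{-2})\ \ge\ \frac{(1-c_s^2)^2(1+c_s^2)}{6c_s^4}.
\ee
Thus $|a|\le1$ requires $c_s\ge0.49$, while $c_s=0.02$ requires $-a\gtrsim10^6$. For the model of Eq.~(\ref{model2}), on the other hand, $c_s$ does not restrict $a$ at all.

\section{Conclusion}

We have shown that the sgoldstino bound on $F$-term inflation survives on arbitrarily steep and rapidly turning trajectories, provided the entropic mass matrix is non-negative. It holds for any superpotential and any number of chiral superfields, with an explicit error controlled by $\epsilon$ rather than $\epsilon_V$. For vanishing torsion and $\epsilon\to0$, the largest possible gap is $M_0^2=2\msg^2$ when $\Omega/H\to0$, and $M_0^2=\msg^2$ when $\Omega/H\to\infty$. Both values are approached by exact solutions.

The superpotential-independent constraint on the K\"ahler operators thus involves the mass gap, as in Eqs.~(\ref{final1})--(\ref{final3}). The speed of sound gives a strong constraint in single-superfield and stabilizer models. It gives none by itself once the inflaton multiplet has a supersymmetric mass, and rapid turns then occur with minimal kinetic terms and without a tachyon.

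We have not included $D$-terms, higher-derivative operators or loops. We do not claim that the term $q^2$ in Eq.~(\ref{b2}) is optimal. Our explicit solutions serve to establish sharpness and to settle the conjectures above; they have no exit from inflation and have not been fitted to the CMB.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Below, a prime on a field denotes $d/dN_e$. The homogeneous equations are
\be\label{eomN}
\phi^{i\prime\prime}+\Gamma^i_{jk}\phi^{j\prime}\phi^{k\prime}+(3-\epsilon)\big(\phi^{i\prime}+g^{i\bar j}\partial_{\bar j}\ln V\big)=0,\qquad\epsilon=g_{i\bar j}\phi^{i\prime}\bar\phi^{j\prime}.
\ee
For the power-law solutions, $\dot\sigma$ and $\Omega$ are proportional to $H$, so $q=3(1-\epsilon)H$ and $w=2\epsilon V$.

\subsection*{A. One superfield: saturation at slow turns}

Take $K={\cal K}(\Phi+\bar\Phi)$ and $W\propto e^{i\alpha\Phi}$. Let ${\cal K}_j$ be the $j$-th derivative of ${\cal K}$ at zero, with ${\cal K}_2=1$, and put $P={\cal K}_1^2+\alpha^2>3$. At ${\rm Re}\,\Phi=0$ we have $F^2=Pm^2$, $V=(P-3)m^2\propto e^{-2\alpha\,{\rm Im}\,\Phi}$ and $R(f)={\cal K}_4-{\cal K}_3^2$.

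The trajectory $\Phi=i\alpha N_e$ has $\epsilon=\alpha^2$. It solves the imaginary part of Eq.~(\ref{eomN}) identically, and the real part if
\be
\alpha^2{\cal K}_3=(3-\alpha^2)\Big[{\cal K}_1+\frac{2{\cal K}_1-P{\cal K}_3}{P-3}\Big].
\ee
This linear equation fixes ${\cal K}_3$, which stays bounded as $\alpha\to0$ at fixed $P$. We can still choose $m/H$ through ${\cal K}_1$, and $R(f)$ through ${\cal K}_4$. The turn rate is $\Omega=|{\cal K}_3\alpha|H$. As $\alpha\to0$, the quantities $\Omega$, $u$, $w$ and $\dot\sigma^2k$ vanish in Hubble units, and Eq.~(\ref{sum1}) gives $M_0^2=M^2\to2\msg^2$.

\subsection*{B. Three superfields: saturation at rapid turns}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

{\bf Background.} The potential and metric of Eq.~(\ref{model3}) are invariant under a common phase rotation of $S$ and $X$. Hence $S=X=0$ is consistent, and these fields decouple at linear order. On this locus
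\be
V=\mu^4e^{\rho^2-2\alpha\theta}\,(1+\lambda^2\rho^{2p}).
\ee
An orbit with constant $\rho$ and $\theta'=\omega$ has $\epsilon=\rho^2\omega^2$ and $\Omega=\omega H$. Eq.~(\ref{eomN}) reduces to
\be\label{eomB}
\partial_\theta\ln V=-2\rho^2\omega,\qquad\rho\,\partial_\rho\ln V=2\epsilon/\beta .
\ee
These read $\alpha=\rho^2\omega$ and $\rho^2+p\xi=\epsilon/\beta$, and are solved by Eq.~(\ref{sol}).

{\bf The $\Phi$ plane.} The canonical radius is $\sqrt2\rho$, so
\begin{align*}
Q(N,N)&=\tfrac12\partial_\rho^2V=V\big[1+2\rho^2+4p\xi+p(2p-1)\xi/\rho^2\big],\\
\Omega^2&=\partial_\rho V/2\rho=V\big[1+p\xi/\rho^2\big].
\end{align*}
Their difference is $M^2$, which gives Eq.~(\ref{M3}). By Eq.~(\ref{QT}), the Hessian in this plane is
\be
\begin{pmatrix}\Omega^2+2\epsilon V&3(1-\epsilon)H\Omega\\ 3(1-\epsilon)H\Omega&\Omega^2+M^2\end{pmatrix}\ \ge\ \Omega(\Omega-3H).
\ee
For homogeneous perturbations, the $\zeta$ equation from Eq.~(\ref{L2}) can be integrated once. It leaves
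\[
{\cal F}_N''+\beta{\cal F}_N'+\frac{M^2+4\Omega^2}{H^2}\,{\cal F}_N={\rm const}\times e^{-\beta N_e}.
\]
The coefficients on the left are constant and positive. Hence ${\cal F}_N$ decays, and $\zeta$ tends to a constant, which is a time shift.

{\bf The fields $S$ and $X$.} Write $W=Sg_1(\Phi)+Xg_2(\Phi)$ and $D=\partial_\Phi+\bar\Phi$. The part of $V$ quadratic in $S$ and $X$ is
\be\label{V2}
V_2=e^{\rho^2}\Big[\,|S\bar g_2-X\bar g_1|^2+|S\,Dg_1+X\,Dg_2|^2+4\gamma|Sg_1|^2\Big].
\ee
Here we used $(|g_1|^2+|g_2|^2)(|S|^2+|X|^2)-|W|^2=|S\bar g_2-X\bar g_1|^2$. The determinant of the first two linear forms in Eq.~(\ref{V2}) is $\bar g_1Dg_1+\bar g_2Dg_2=e^{-\rho^2}\partial_\Phi V\ne0$. Thus $V_2$ is positive definite for all $\gamma\ge0$.

Now write $V_2/H^2=h_1|S|^2+h_2|X|^2+(h_3e^{-ip\theta}S\bar X+c.c.)$. Using $Dg_1=g_1(\rho^2+i\alpha)/\Phi$ and $Dg_2=g_2(p+\rho^2+i\alpha)/\Phi$, we find the constants
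\begin{align}
h_1&=\beta\big[\xi+(1-\xi)(\rho^2+\epsilon+4\gamma)\big],\nonumber\\
h_2&=\beta\big[1-\xi+\xi\epsilon+\xi(p+\rho^2)^2/\rho^2\big]=p\,\omega^2+{\cal O}(1),\\
|h_3|^2&=\beta^2\xi(1-\xi)\big[(p-1+\rho^2+\epsilon)^2+p^2\omega^2\big]=p\,\epsilon\beta(1-\xi)\,\omega^2+{\cal O}(1).\nonumber
\end{align}
As $\omega\to\infty$ we have $\xi\to\epsilon/p\beta$. The lower eigenvalue tends to the limit of $h_1-|h_3|^2/h_2$, which is Eq.~(\ref{light}). In the frame formed by $N$ and the constant $S$, $X$ directions, $\Theta=0$, so this eigenvalue is also $M_0^2/H^2$.

Homogeneous perturbations behave as $S\propto e^{\nu N_e}$ and $X\propto e^{(\nu-ip\omega)N_e}$, where
\be
(\nu^2+\beta\nu+h_1)\big[(\nu-ip\omega)^2+\beta(\nu-ip\omega)+h_2\big]=|h_3|^2 .
\ee
For large $\omega$, two of the four roots stay bounded. Dividing by $\omega^2$ shows that they approach the roots of
\[
\nu^2+\beta\nu+h_1+\frac{\epsilon\beta(1-\xi)}{p-1}=0,
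\]
whose coefficients are positive. For the other two roots the first factor is of order $\omega^2$, so the square bracket is of order one. This gives $\nu=i(p\pm\sqrt p)\,\omega-\beta/2+{\cal O}(1/\omega)$. All four roots therefore have negative real parts for large $\omega$. The estimates are uniform for $p$ in a compact subset of $(1,\infty)$, so they also apply when $p$ is adjusted to keep $c_s$ fixed.

\subsection*{C. Two superfields}
\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

In Eq.~(\ref{model2}) introduce a small parameter $\rho_0$, and set
\be
\Phi=\rho_0\chi,\quad S=\rho_0\psi,\quad\alpha=\omega\rho_0^2,\quad\lambda=\ell\rho_0^{2-n},\quad3(n-1)\ell^2=\omega^2-3(1-a).
\ee
With $\theta=\arg\chi$, expanding the $F$-term potential gives
\be
\ln V={\rm const}+\rho_0^2\Big[-2\omega\theta+(1-a)|\chi|^2+\ell^2|\chi|^{2n-2}+4\gamma|\psi|^2\Big]+{\cal O}(\rho_0^3).
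\ee
The expansion is smooth in $\rho_0$ and in the fields near $|\chi|=1$, $\psi=0$. The transformation $\chi\to e^{i\vartheta}\chi$, $\psi\to e^{in\vartheta}\psi$ preserves $K$ and shifts $\ln V$ by a constant. Eq.~(\ref{eomN}) is therefore an autonomous system for the variables
\[
\varrho=|\chi|,\qquad\varrho',\qquad j=\varrho^2\theta',\qquad e^{-in\theta}\psi,\qquad e^{-in\theta}\psi' .
\]
It depends smoothly on $\rho_0$, and at $\rho_0=0$ it becomes
\be
j'=3(\omega-j),\qquad\psi''+3\psi'+12\gamma\psi=0,
\ee
\be
\varrho''+3\varrho'-\frac{j^2}{\varrho^3}+3(1-a)\varrho+3(n-1)\ell^2\varrho^{2n-3}=0 .
\ee

This system has the fixed point $\varrho=1$, $j=\omega$, $\psi=0$. Put $\hat M^2=2(n-2)(\omega^2-3+3a)>0$. The exponents at the fixed point are $-3$, the roots of $\nu^2+3\nu+4\omega^2+\hat M^2$, and the roots of $\nu^2+3\nu+12\gamma$ shifted by $\pm in\omega$. All have negative real parts. By the implicit function theorem the fixed point persists for small $\rho_0$, and it remains asymptotically stable. It describes an exact power-law solution with $\epsilon=\omega^2\rho_0^2\,[1+{\cal O}(\rho_0)]$.

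As $\rho_0\to0$ we have $\Omega/H\to\omega$ and $\tau/H\to0$, and the Hessian in Hubble units tends to
\be
\begin{pmatrix}\omega^2&3\omega\\3\omega&\omega^2+\hat M^2\end{pmatrix}\oplus\begin{pmatrix}12\gamma&0\\0&12\gamma\end{pmatrix},
\ee
which is positive for $\omega>3$. Complete $N$ to a frame by orthonormalizing the constant $S$ directions against $T$ and $N$. In this frame $\Theta/H\to0$ and ${\cal M}/H^2\to{\rm diag}(\hat M^2,12\gamma,12\gamma)$. Eq.~(\ref{csdef}) then gives Eq.~(\ref{cs2}).

\end{document}
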